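\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rhp}[theorem]{RH Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cp}{\mathfrak c}
\newcommand{\Jac}{\operatorname{Jac}X}
\newcommand{\diag}{\operatorname{diag}}

\title{Non-Hermitian Matrix Orthogonal Polynomials for Multiple Cuts\\ and Stahl's Theorem for Matrix Pad\'e Approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
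\maketitle

\begin{abstract}
We study matrix-valued orthogonal polynomials (MVOPs) for complex matrix weights, with no positivity, on multiple cuts and on compact sets of minimal capacity. Such a weight determines a vector bundle on a hyperelliptic Riemann surface, and every bundle of the right degree occurs. We prove that Szeg\H{o}-type asymptotics hold along some sequence of degrees if and only if one of an explicit sequence of twists of this bundle has no section. Semistability is necessary for this. On generic cuts it is sufficient for $2\times2$ weights, but not for $4\times4$ weights.

As an application we obtain a matrix version of Stahl's convergence theorem for Pad\'e approximants. It holds for almost every weight. Unlike the scalar theorem, it has exceptions: we give an algebraic $2\times2$ function whose approximants have the wrong limit in an arbitrarily large ellipse.
\end{abstract}

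\tableofcontents

\section{Introduction and statement of results}

\subsection{Cuts, weights and matrix-valued orthogonal polynomials}

Let $\Delta\subset\C$ be a finite union of oriented analytic arcs, the \emph{cuts}, which meet only at their ends, and suppose that $\Omega=\Ch\setminus\Delta$ is connected. The ends of the cuts are called \emph{vertices}. Let $G$ be the Green function of $\Omega$ with pole at infinity, let $\cp$ be the logarithmic capacity of $\Delta$, and put $h=2\,\partial G/\partial z$.

\begin{ass}\label{ass:cuts}
Each vertex lies on exactly one cut (an \emph{endpoint}) or on exactly three cuts (a \emph{junction}). The function $h^2$ is rational. It has a simple pole at each endpoint, a simple zero at each junction, and no other zero or pole on $\Delta$.
\end{ass}

Every finite union of real intervals qualifies. So does Stahl's compact set of minimal capacity for a multivalued function, provided the branch points are its endpoints and at most three arcs meet at a point \cite{St,AY}.

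\begin{ass}\label{ass:weight}
The weight $W$ is an $r\times r$ matrix function on the cuts, which changes sign when a cut is reversed, and satisfies the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W$ is analytic and invertible on each open cut.
\item At a junction, with the three cuts oriented away from it, the three branches of $W$ extend holomorphically and invertibly to a neighbourhood, and their sum is zero.
\item At an endpoint $e$ we have $W(z)=\mathsf L(z)(z-e)^{A}\mathsf R(z)$. Here $\mathsf L,\mathsf R$ are holomorphic and invertible at $e$, and the eigenvalues of the constant matrix $A=A_e$ have real part greater than $-1$.
\end{enumerate}
\end{ass}

We call such weights \emph{admissible}, and we fix the representations in (c). We speak of the \emph{square-root case} if there are no junctions and each $A_e$ is $\pm\frac12I$. Put
\[
 \mathcal C(f)(z)=\frac1{2\pi i}\int_\Delta\frac{f(s)}{s-z}\,ds,\qquad F=\mathcal C(W).
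\]
Then $W=F_+-F_-$, and (b) says that $F$ continues holomorphically to a junction from each of the three sectors.

The index $n$ is \emph{normal} if the block Hankel matrix $\bigl(\int_\Delta s^{j+k}W\,ds\bigr)_{j,k=0}^{n-1}$ is invertible. In that case there is a unique monic MVOP $P_n$ of degree $n$ with
\[
 \int_\Delta P_n(s)W(s)s^k\,ds=0,\qquad 0\le k<n .
\]
We write $\sigma_3=\diag(I_r,-I_r)$.

\begin{rhp}\label{rhp:Y}
Find a $2r\times2r$ matrix $Y$, holomorphic in $\C\setminus\Delta$, such that
$Y\left(\begin{smallmatrix}I&-F\\0&I\end{smallmatrix}\right)$ is entire and $Y(z)=(I+O(z^{-1}))z^{n\sigma_3}$ as $z\to\infty$.
\end{rhp}

This is the problem of Fokas, Its and Kitaev \cite{FIK}. It is solvable exactly when $n$ is normal, and then
\[
 Y_n=\begin{pmatrix}P_n&Q_n\\ \widehat P_n&\widehat Q_n\end{pmatrix},\qquad
 Q_n=\mathcal C(P_nW),\quad \widehat Q_n=\mathcal C(\widehat P_nW),\quad \det Y_n=1,
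\]
where $\widehat P_n$ is a polynomial of degree less than $n$. Fix a large circle $\Gamma=\{|z|=\rho\}$ around $\Delta$ and put
\begin{equation}\label{eq:mn}
 m_n=\max_{\Gamma}e^{-nG}\bigl(\cp^{-n}\|P_n\|+\cp^{n}\|\widehat P_n\|\bigr),
\end{equation}
with $m_n=\infty$ if $n$ is not normal. Asymptotics of Szeg\H{o} type require $m_n$ to stay bounded.

For positive definite weights on the real line, strong asymptotics were proved by Dea\~no, Kuijlaars and Rom\'an \cite{DKR} for one cut and by Lahiry \cite{La} for several. Lahiry regards the rows of the global parametrix as sections of a flat unitary bundle, and positivity rules out unwanted sections. For $r=1$ positivity is not needed. Stahl \cite{St} proved that Pad\'e approximants converge in capacity, and Aptekarev and Yattselev \cite{AY} proved strong asymptotics along subsequences, building on \cite{NS,Su}.

Non-Hermitian matrix weights arise in the Pad\'e approximation of Fuchsian systems and in periodic tilings \cite{DK}, but we know of no counterpart of the theorems of \cite{St,AY} for them. We show that a new obstruction appears for $r\ge2$, and we identify it.

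\subsection{The bundle of a weight and strong asymptotics}

All vertices have odd valence, so their number is even, say $2g+2$. The surface $X$ of $y^2=\prod_e(z-e)$ has genus $g$. It consists of two copies $X_1,X_2$ of $\Omega$ glued crosswise along the cuts, with points $\infty_1,\infty_2$ over infinity. Put $\mathsf D_e=I$ at a junction, and at an endpoint put
\[
 \mathsf D_e=\diag\bigl((z-e)^{-A/2}\mathsf L^{-1},\ (z-e)^{A/2}\mathsf R\bigr).
\]
We define $\V=\V_W$ by its local sections. These are holomorphic rows $p$ on $X_1$ and $q$ on $X_2$, of length $r$ and written as functions of $z$, such that
\begin{enumerate}[label=(V\arabic*)]
\item $(p,q)_+=(p,q)_-J_W$ on the cuts, where $J_W=\left(\begin{smallmatrix}0&W\\-W^{-1}&0\end{smallmatrix}\right)$;
\item $(p,q)\mathsf D_e^{-1}=O(|z-e|^{-1/4})$ at each vertex $e$;
\item $p=O(z^{-1})$ at $\infty_1$ and $q=O(z^{-1})$ at $\infty_2$.
\end{enumerate}
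By Lemma \ref{lem:bundle}, $\V$ is a holomorphic vector bundle of rank $r$ and degree $r(g-1)$. Set
\[
 \cL=\mathcal O(\infty_1-\infty_2),\qquad
 \Theta=\{\xi\in\Jac: H^0(X,\V\otimes\xi)\neq0\}.
\]
The set $\Theta$ is algebraic. It is either a divisor or all of $\Jac$ \cite{Ra}. Let $\mathbb G$ be the closure of the group $\{\cL^n\}$ in the torus $\Jac$, and let
\[
 \N_\varepsilon=\{n\in\N:\operatorname{dist}(\cL^n,\Theta)\ge\varepsilon\},
\]
where the distance to the empty set is infinite.

\begin{rhp}\label{rhp:N}
Find a $2r\times 2r$ matrix $\mathcal Y_n$, holomorphic in $\C\setminus\Delta$, whose rows satisfy \textup{(V1)} and \textup{(V2)}, with $\mathcal Y_n(z)=(I+O(z^{-1}))z^{n\sigma_3}$ as $z\to\infty$.
\end{rhp}

\begin{theorem}\label{thm:main}
Let $W$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\varepsilon>0$. Every large $n\in\N_\varepsilon$ is normal, RH Problem \ref{rhp:N} has a unique solution, and, uniformly on compact subsets of $\C\setminus\Delta$,
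\begin{equation}\label{eq:strong}
 \cp^{-n\sigma_3}\mathcal Y_ne^{-nG\sigma_3}=O(1),\qquad
 \cp^{-n\sigma_3}(Y_n-\mathcal Y_n)e^{-nG\sigma_3}=O(n^{-1}).
\end{equation}
\item There is $c>0$ such that $m_n\ge c\,n^{1/(2r)}$ for all large $n$ with $\cL^n\in\Theta$. In the square-root case, $m_n\ge e^{cn}$ for these $n$.
\item We have $\liminf m_n<\infty$ if and only if
\begin{equation}\label{eq:C}
 H^0(X,\V\otimes\cL^k)=0\quad\text{for some }k\in\mathbb Z. \tag{C}
\end{equation}
In that case $\N_\varepsilon$ is infinite and has bounded gaps for small $\varepsilon$. If also $\mathbb G$ is connected, its lower density tends to $1$ as $\varepsilon\to0$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:C} is closely tied to stability. Recall that a bundle is \emph{semistable} if no proper subbundle has larger slope (degree divided by rank), and \emph{stable} if all of them have smaller slope.

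\begin{theorem}\label{thm:stab}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Condition \eqref{eq:C} always holds for $r=1$. For every $r$ it implies that $\V$ is semistable.
\item Suppose that $\{\cL^n\}$ is Zariski dense in $\Jac$, and that $r=2$ or $g\le1$. Then \eqref{eq:C} holds if and only if $\V$ is semistable.
\item Let $w$ be an admissible scalar weight. Every bundle on $X$ of rank $r$ and degree $r(g-1)$ is isomorphic to $\V_{wM}$ for some entire function $M:\C\to GL_r(\C)$.
\item On any three disjoint real intervals there is a $4\times4$ weight $W=M/y_+$, with $M$ entire and invertible, such that $\V_W$ is semistable and yet $m_n\ge e^{cn}$ for all large $n$.
\end{enumerate}
\end{theorem}

The density hypothesis in (ii) holds for real intervals with rationally independent harmonic measures, because $\mathbb G$ is then a totally real torus of dimension $g$. By (iii), deciding which weights have Szeg\H{o} asymptotics contains the problem of deciding which bundles on $X$ have a theta divisor.

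\subsection{Application to matrix Pad\'e approximants}

For every $n$, normal or not, there is an $r\times r$ polynomial $P$ of degree at most $n$, with rows linearly independent over $\C$, such that $Q=\mathcal C(PW)=O(z^{-n-1})$. If $\det P\not\equiv0$, the rational function
\[
 [n/n]=F-P^{-1}Q
\]
is a diagonal Pad\'e approximant of $F$. For normal $n$ it is unique, and we can take $P=P_n$. For positive definite weights its convergence is the matrix Markov theorem \cite{Du}.

\begin{theorem}\label{thm:pade}
Let $n\to\infty$ through $\N_\varepsilon$. Alternatively, let $n\to\infty$ through all integers, and assume that $r=1$, or that $g\le1$ and $\V$ is semistable, or that $r=g=2$ and $\V$ is stable. Let $K\subset\C\setminus\Delta$ be compact and let $\delta>0$. Then for large $n$ we have $\det P\not\equiv0$, it has at most $rg$ zeros in $K$, and
\[
 \|F(z)-[n/n](z)\|\le Ce^{-2nG(z)}
\]
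on $K$ with at most $rg$ discs of radius $\delta$ removed. In particular $[n/n]\to F$ in capacity.
\end{theorem}

For all $r$ and $g$, the conclusions of Stahl's theorem hold along the whole sequence for almost every weight.

\begin{theorem}\label{thm:ae}
For every admissible $W$ there is $d_0$ with the following property. Let $d\ge d_0$. For Lebesgue almost every $r\times r$ matrix polynomial $B$ of degree at most $d$, the weight $e^{B}W$ has these properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item all large $n$ are normal;
\item the normalised zero counting measure of $\det P_n$ tends to the equilibrium measure of $\Delta$;
\item $\|F-[n/n]\|^{1/(2n)}\to e^{-G}$ in capacity on compact subsets of $\C\setminus\Delta$.
\end{enumerate}
\end{theorem}

Here is a natural class of examples.

\begin{corollary}\label{cor:fuchs}
Let $\Delta$ be connected, with endpoints $a_1,\dots,a_m$. Consider matrices $A_1,\dots,A_m$ with sum zero whose eigenvalues have real part greater than $-1$, and let
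\[
 \Psi'=\sum_k\frac{A_k}{z-a_k}\,\Psi,\qquad \Psi(\infty)=I .
\]
For all $(A_k)$ outside a closed set of measure zero, $F=\Psi-I$ is the Cauchy transform of an admissible weight that satisfies \eqref{eq:C}.
\end{corollary}

The exceptional weights in Theorem \ref{thm:ae} do exist, even on one interval and for algebraic functions.

\begin{theorem}\label{thm:counter}
Let $\lambda>1$ and $z_0=\lambda+\lambda^{-1}$. On $\Delta=[-2,2]$ put
\[
 W(s)=\frac1{\pi\sqrt{4-s^2}}\left[\frac{z_0-s}{\lambda}\begin{pmatrix}1&s\\ s&s^2\end{pmatrix}-\begin{pmatrix}0&0\\0&1\end{pmatrix}\right].
\]
This weight is admissible, $F$ is algebraic, and every $n\ge2$ is normal. Nevertheless, the $(1,1)$ entry of $F-[n/n]$ has a finite nonzero limit at every point $z\notin\Delta\cup\{\lambda\}$ inside the ellipse through $z_0$ with foci $\pm2$.
\end{theorem}

\begin{remark}
We take the use of vector bundles for the global parametrix from \cite{La}. For $r=1$, spinor bundles and the theta divisor appear in \cite{BM}. The Bessel parametrix is that of \cite{KMVV,DKR}, and an Airy parametrix at a junction appears for $r=1$ in \cite{AY}. The passage from line bundles to Toeplitz operators on a circle follows the Baker--Akhiezer construction \cite{SW}. No Szeg\H{o} function is used.
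\end{remark}

Section \ref{sec:local} treats the vertices, and Section \ref{sec:bundle} the bundle. In Section \ref{sec:toeplitz} we carry out the steepest descent analysis without imposing any condition at infinity, so that it works for every large $n$. The normalisation at infinity then becomes a Toeplitz equation. The remaining sections study when that equation is solvable.

\section{Local parametrices}\label{sec:local}

A $2r\times2r$ matrix $Z$ on $U\setminus\Delta$ is an \emph{exact frame} on $U$ if $Z\left(\begin{smallmatrix}I&-F\\0&I\end{smallmatrix}\right)$ extends holomorphically and invertibly to $U$. Open a thin lens around each cut. Let $\mathsf S=\left(\begin{smallmatrix}I&0\\ \pm W^{-1}&I\end{smallmatrix}\right)$ in the part of the lens on the $\pm$ side, and $\mathsf S=I$ elsewhere. Then
\begin{equation}\label{eq:lens}
 \mathsf S_-^{-1}J_W\mathsf S_+=\begin{pmatrix}I&W\\0&I\end{pmatrix}.
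\end{equation}
Near a vertex $e$ put $\phi_e(z)=\int_e^zh$, so that $\operatorname{Re}\phi_e=G$. Since $G$ is positive on both sides of a cut, $h_+=-h_-$, and hence $\phi_{e,+}=-\phi_{e,-}$.

\begin{lemma}\label{lem:local}
For each vertex $e$ there are a disc $B_e$, a matrix $N^e$ on $B_e\setminus\Delta$, and exact frames $Z_n^e$ on $B_e$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N^e_+=N^e_-J_W$ and $(N^e\mathsf D_e^{-1})^{\pm1}=O(|z-e|^{-1/4})$. The determinant of $N^e$ is holomorphic and zero free in $B_e$.
\item Uniformly on $\partial B_e$ and on compact subsets of $B_e\setminus\Delta$,
\[
 Z_n^e=(I+O(n^{-1}))\,N^ee^{n\phi_e\sigma_3}\,\mathsf S .
\]
In the square-root case the error on $\partial B_e$ can be taken to be $O(e^{-cn})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Endpoints.} The conformal coordinate $\zeta=\phi_e^2$ takes the cut to the negative axis, which we orient towards $0$. After absorbing into $\mathsf L$ a holomorphic factor that commutes with $A$, we have $W=\mathsf L(-\zeta)^A\mathsf R$. The matrix $\mathsf D=\diag(\zeta^{-A/2}\mathsf L^{-1},\zeta^{A/2}\mathsf R)$ differs from $\mathsf D_e$ by a left factor that is bounded and has bounded inverse. With $s=n\sqrt\zeta$, put
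\[
 N^e=\frac{\zeta^{-\sigma_3/4}}{\sqrt2}\begin{pmatrix}I&iI\\ iI&I\end{pmatrix}\mathsf D,\qquad
 Z_n^e=(\pi n)^{\sigma_3/2}\begin{pmatrix}I_A(s)&\frac i\pi K_A(s)\\ \pi i sI_A'(s)&-sK_A'(s)\end{pmatrix}\mathsf D .
\]
The modified Bessel functions of order $A$ are defined by the holomorphic functional calculus. Part (i) is immediate.

For a scalar order this is the parametrix of \cite[\S6]{KMVV}. Its first block column is holomorphic, its jump is \eqref{eq:lens}, its second block column is $O(|\zeta|^{-\sigma})$ with $\sigma<1$, and it satisfies (ii). The Bessel identities and estimates behind these facts hold locally uniformly for complex orders with real part greater than $-1$. They therefore pass to $A$ through the Cauchy integral of the functional calculus. We also have $F=O(|\zeta|^{-\sigma})$ for some $\sigma<1$, and $\det Z_n^e=\det\mathsf D$. So $Z_n^e$ is an exact frame.

If $A=\pm\frac12I$, let $\widetilde W=\mp i\,\mathsf L\zeta^{A}\mathsf R$, whose boundary values are $\widetilde W_+=W=-\widetilde W_-$. Take instead $Z_n^e=N^ee^{n\phi_e\sigma_3}\left(\begin{smallmatrix}I&0\\ \widetilde W^{-1}&I\end{smallmatrix}\right)$. The first block column involves only $\cosh s$ and $\zeta^{\mp1/2}\sinh s$, so this is an exact frame. The error in (ii) is zero in the lens and $O(e^{-2nG})$ outside it.

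\emph{Junctions.} Let $\varpi=e^{2\pi i/3}$. In a suitable conformal coordinate $\zeta$, the three sectors are $\Sigma_k=\{|\arg(\varpi^{-k}\zeta)|<\pi/3\}$, $k=0,1,2$, and $\phi_e=\phi_k:=\frac23(\varpi^{-k}\zeta)^{3/2}$ in $\Sigma_k$. Let $F_k$ be the continuation of $F$ from $\Sigma_k$. The differences $F_j-F_k$, $j\ne k$, are invertible by Assumption \ref{ass:weight}(b). Put $a_k(x)=\varpi^{-k}\operatorname{Ai}(\varpi^{-k}x)$ and
\[
 \mathbf a_k=\begin{pmatrix}n^{1/6}a_k(n^{2/3}\zeta)\,I\\ n^{-1/6}a_k'(n^{2/3}\zeta)\,I\end{pmatrix}.
\]
Then $\mathbf a_0+\mathbf a_1+\mathbf a_2=0$. Away from $\zeta=0$, in closed subsectors of $|\arg(\varpi^{-k}\zeta)|<\pi$, we have $\mathbf a_k=(\mathbf u_k+O(n^{-1}))e^{-n\phi_k}$. Here $\mathbf u_k$ is independent of $n$, and its two blocks are constant multiples of $\zeta^{-1/4}I$ and $\zeta^{1/4}I$. Define
\[
 c_0=(F_1-F_2)^{-1}(F_0-F_1),\qquad c_1=-(F_0-F_2)^{-1}(F_0-F_1),\qquad c_2=I,
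\]
and $\mathbf p=\mathbf a_0(F_1-F_2)^{-1}+\mathbf a_1(F_0-F_2)^{-1}$. Using $\sum\mathbf a_k=0$ one finds
\begin{equation}\label{eq:airy}
 \mathbf p\,(F_k-F_j)=\mathbf a_kc_k-\mathbf a_jc_j\qquad\text{for all }j,k .
\end{equation}
Set $Z_n^e=(\mathbf p,\ \mathbf a_kc_k)$ in $\Sigma_k$. By \eqref{eq:airy}, $\mathbf a_kc_k-\mathbf pF_k$ does not depend on $k$. In the part of the lens that lies in $\Sigma_k$ and borders $\Sigma_j$,
\[
 Z_n^e\mathsf S^{-1}=\bigl(\mathbf a_jc_j(F_j-F_k)^{-1},\ \mathbf a_kc_k\bigr).
\]
The right-hand side is invertible throughout $B_e$, since the Wronskian of $a_j$ and $a_k$ is nonzero. Hence $Z^e_n$ is an exact frame.

Finally put $N^e=(\mathbf u_jc_j(F_j-F_k)^{-1},\ \mathbf u_kc_k)$ in $\Sigma_k$. There $\phi_j=-\phi_k$, so by \eqref{eq:airy} the first block column is $\lim_n\mathbf p\,e^{-n\phi_e}$, whichever $j\ne k$ is used. Parts (i) and (ii) now follow from these formulas.
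\end{proof}

\section{Riemann surface and vector bundle preliminaries}\label{sec:bundle}

\begin{lemma}\label{lem:bundle}
$\V$ is a vector bundle of rank $r$ and degree $r(g-1)$. There is an invertible matrix $N$ on $\C\setminus\Delta$ such that the sections of $\V$ over the preimage of an open set $U\subset\C$ are the rows $vN$ with $v$ holomorphic in $U$. The function $\det N$ is entire and zero free.
\end{lemma}

\begin{proof}
Along the open cuts, (V1) is a holomorphic gluing. Near a vertex, suppose that $(p,q)$ satisfies (V1) and (V2). Then $(p,q)(N^e)^{-1}$ has no jump and is $O(|z-e|^{-1/2})$, so it is holomorphic. Thus the local sections are the rows $vN^e$. They form a finitely generated torsion-free module over the local ring of $X$, and such a module is free.

The direct image of $\V$ on $\Ch$ has rank $2r$. It is trivial over $\C$, as is every holomorphic bundle on an open Riemann surface \cite[\S30]{Fo}. Take the rows of $N$ to be a frame. Since $\det J_W=1$, Lemma \ref{lem:local}(i) shows that $\det N$ is entire and zero free. By (V3) the direct image therefore has degree $-2r$ and Euler characteristic $0$. So $\chi(\V)=0$, and Riemann--Roch gives the degree.
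\end{proof}

Next we describe the twists of $\V$. The form $h\,dz$ on $X_1$ extends to an odd differential on $X$. Its only poles are simple ones at $\infty_1,\infty_2$, with residues $-1$ and $1$, and its periods are purely imaginary. Write these periods, on a fixed homology basis, as $2\pi i\omega$ with $\omega\in\mathbb R^{2g}$.

The forms $z^kdz/y$, $0\le k\le2g$, are a basis of $H^1(X\setminus\{\infty_1,\infty_2\},\C)$. So for $t\in\mathbb R^{2g}$ there is a unique combination $\eta_t$ of them with no residues and with periods $2\pi it$. Fix a vertex $e_0$ and a radius $\rho_0<\rho$ with $\Delta\subset\{|z|<\rho_0\}$. Integrating along one fixed path in $X_1$, define for $|z|>\rho_0$
\[
 \Phi(z)=\exp\int_{e_0}^zh\,dz=\frac z{\gamma}+O(1),\qquad \psi_t(z)=\int_{e_0}^z\eta_t .
\]
Here $|\Phi|=e^G$ and $|\gamma|=\cp$.

Let $\xi_t$ be the line bundle whose sections are functions $f$, holomorphic away from $\infty_1,\infty_2$, such that $f\exp(-\int\eta_t)$ is holomorphic at these two points. This is the flat unitary bundle with multipliers $e^{-2\pi it}$. So $t\mapsto\xi_t$ identifies $\mathbb R^{2g}/\mathbb Z^{2g}$ with $\Jac$.

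Choose $t_n\in[0,1]^{2g}$ with $t_n\equiv n\omega \pmod{\mathbb Z^{2g}}$. The function
\[
 \Xi_n=\exp\int_{e_0}(nh\,dz-\eta_{t_n})
\]
is single valued and zero free on $X\setminus\{\infty_1,\infty_2\}$, and multiplication by it identifies $\xi_{t_n}$ with $\cL^n$. On the first sheet it satisfies
\begin{equation}\label{eq:Xi}
 \Xi_{n,+}\Xi_{n,-}=1,\qquad |\Xi_n|=e^{nG+O(1)}\ \text{ on compact subsets of }\C,
\end{equation}
and $\Xi_n=\Phi^ne^{-\psi_{t_n}}$ for $|z|>\rho_0$.

\section{Reduction to a Toeplitz operator and strong asymptotics}\label{sec:toeplitz}

\subsection{Steepest descent without normalisation}

\begin{proposition}\label{prop:frame}
For all large $n$ there is an exact frame $Z_n$ on $\C$ with
\[
 Z_n=(I+O(n^{-1}))\,N\,\Xi_n^{\sigma_3},
\]
uniformly on compact subsets of $\C\setminus\Delta$. In the square-root case the error on $\Gamma$ is $O(e^{-cn})$.
\end{proposition}

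\begin{proof}
We may assume that the lenses and the discs $B_e$ lie in $|z|<\rho_0$. In $B_e$ put
\[
 E_n^e=N\,(\Xi_ne^{-n\phi_e})^{\sigma_3}(N^e)^{-1}.
\]
We have $\Xi_ne^{-n\phi_e}=\pm\exp(-\int_e\eta_{t_n})$, which is bounded above and below uniformly in $n$. The matrices $(E_n^e)^{\pm1}$ have no jump, and they are $O(|z-e|^{-1/2})$ because $\sigma_3$ commutes with $\mathsf D_e$. So they are holomorphic, and by the maximum principle they are bounded uniformly in $n$.

Let $\widetilde Z_n=E_n^eZ_n^e$ in $B_e$, and $\widetilde Z_n=N\Xi_n^{\sigma_3}\mathsf S$ outside the discs. By \eqref{eq:lens} and \eqref{eq:Xi}, this is an exact frame away from the circles $\partial B_e$ and the lips of the lenses outside the discs. On the circles, $\widetilde Z_{n,+}\widetilde Z_{n,-}^{-1}=I+O(n^{-1})$ by Lemma \ref{lem:local}. On the lips it is $I+O(|\Xi_n|^{-2})=I+O(e^{-cn})$.

These jumps are analytic and the contour is fixed and compact. The small-norm theorem \cite{De} gives $R_n=I+O(n^{-1})$, uniformly, such that $Z_n=R_n\widetilde Z_n$ has no jump on this contour. In the square-root case $R_n=I+O(e^{-cn})$. On compact subsets of $\C\setminus\Delta$ the factor $\mathsf S$ contributes an exponentially small error.
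\end{proof}

\subsection{The Toeplitz operators}

Let $H^2$ be the Hardy space of rows of length $2r$ in the disc $|z|<\rho$, and let $\mathbb P_+$ be the projection of $L^2(\Gamma)$ onto it. For $|z|>\rho_0$ put
\[
 \Lambda_n=Z_n\Phi^{-n\sigma_3},\qquad \Lambda(t)=Ne^{-\psi_t\sigma_3},
\]
and define operators on $H^2$ by
\[
 \cT_nv=\mathbb P_+(v\Lambda_n),\qquad \cT(t)v=\mathbb P_+(v\Lambda(t)).
\]
The determinants of the symbols are entire and zero free, so both operators are Fredholm of index zero \cite{BS}. By Proposition \ref{prop:frame}, $\Lambda_n^{\pm1}$ is bounded on compact subsets of $|z|>\rho_0$ uniformly in $n$, and
\begin{equation}\label{eq:close}
 \|\cT_n-\cT(t_n)\|=O(n^{-1}),
\end{equation}
with $O(e^{-cn})$ in the square-root case.

If $\cT(t)v=0$, then $v\Lambda(t)$ extends holomorphically outside $\Gamma$ and vanishes at infinity. So $v$ is entire and $vN$ is a section of $\V\otimes\xi_t$. The converse is clear, and hence
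\begin{equation}\label{eq:ker}
 \ker\cT(t)\cong H^0(X,\V\otimes\xi_t).
\end{equation}
In the same way, $\ker\cT_n$ consists of those $v$ for which $vZ_n=(p,\mathcal C(pW))$ with $\deg p<n$ and $\mathcal C(pW)=O(z^{-n-1})$. So $\cT_n$ is invertible exactly when $n$ is normal. In that case, applying $\cT_n^{-1}$ to each row,
\begin{equation}\label{eq:YV}
 Y_n=\gamma^{n\sigma_3}V_nZ_n,\qquad V_n=\cT_n^{-1}I .
\end{equation}
Write $\kappa_n=\|\cT_n^{-1}\|$, with $\kappa_n=\infty$ if $n$ is not normal.

\begin{lemma}\label{lem:bounds}
The following hold for large $n$, with constants independent of $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v$ is entire and $v\Lambda_n$ is bounded at infinity, then $\max_K|v|\le C_K\|v\|_{H^2}$ for every compact $K\subset\C$.
\item On every compact subset $K$ of $\C\setminus\Delta$ we have $\|\cp^{-n\sigma_3}Y_ne^{-nG\sigma_3}\|\le C_K\kappa_n$.
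\item $C^{-1}m_n\le\kappa_n\le Cm_n^{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $v\Lambda_n$ is holomorphic outside $\Gamma$, including at infinity, and its $L^2(\Gamma)$ norm is at most $C\|v\|_{H^2}$. So it is bounded by a multiple of $\|v\|_{H^2}$ on each larger circle. Multiply by $\Lambda_n^{-1}$ and use the maximum principle.

Part (ii), and the first inequality in (iii), follow from (i), \eqref{eq:YV} and Proposition \ref{prop:frame}.

For the second inequality we first claim that every $v$ as in (i), with $v\Lambda_n=(f_1,f_2)$, satisfies
\begin{equation}\label{eq:firstblock}
 \max_\Gamma|f_2|\le C\max_\Gamma|f_1| .
\end{equation}
Otherwise there is a sequence $v_n$ with $\max_\Gamma|v_n\Lambda_n|=1$ whose first blocks tend to zero on $\Gamma$. By (i) we may assume that $v_n\to v\ne0$ locally uniformly and that $t_n\to t$. The first block of $vN$ vanishes on $\Gamma$, hence identically. By (V1) so does the second, and $v=0$. This contradiction proves \eqref{eq:firstblock}.

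Now let $n$ be normal. The matrix $U_n=V_n\Lambda_n$ is holomorphic outside $\Gamma$, equals $I$ at infinity, and has determinant $1$. By \eqref{eq:firstblock}, $U_n$ and $V_n$ are $O(m_n)$ on $\Gamma$, and so $U_n^{-1}=O(m_n^{2r-1})$. Since $\cT_n^{-1}f=\mathbb P_+(fU_n^{-1})V_n$, we get $\kappa_n\le Cm_n^{2r}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(i) The set of $t\in[0,1]^{2g}$ with $\operatorname{dist}(\xi_t,\Theta)\ge\varepsilon$ is compact. By \eqref{eq:ker}, $\cT(t)^{-1}$ exists and is uniformly bounded on it. Put $\widetilde V_n=\cT(t_n)^{-1}I$. Then
\[
 \mathcal Y_n=\gamma^{n\sigma_3}\widetilde V_nN\,\Xi_n^{\sigma_3}
\]
solves RH Problem \ref{rhp:N}. It is the only solution, because the rows of a difference of two solutions lie in $H^0(X,\V\otimes\cL^n)=0$.

By \eqref{eq:close}, $\cT_n$ is invertible for large $n\in\N_\varepsilon$, and $\|V_n-\widetilde V_n\|_{H^2}=O(n^{-1})$. With Proposition \ref{prop:frame} this gives \eqref{eq:strong} on compact subsets of $\{|z|<\rho\}\setminus\Delta$. The matrices $Y_n\Phi^{-n\sigma_3}$ and $\mathcal Y_n\Phi^{-n\sigma_3}$ are holomorphic for $\rho_0<|z|\le\infty$, so the maximum principle extends the estimates to $|z|\ge\rho$.

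(ii) If $\cL^n\in\Theta$, then $\cT(t_n)$ has a kernel. By \eqref{eq:close}, $\kappa_n\ge cn$, and $\kappa_n\ge e^{cn}$ in the square-root case. Now apply Lemma \ref{lem:bounds}(iii).

(iii) If \eqref{eq:C} fails, then $m_n\to\infty$ by (ii). If it holds, then $\mathbb G\setminus\Theta$ is open in $\mathbb G$ and nonempty. The sequence $\cL^n$ visits every nonempty open subset of the compact group $\mathbb G$ with bounded gaps, and it is equidistributed in $\mathbb G$. By (i), $m_n$ is bounded for large $n\in\N_\varepsilon$. If $\mathbb G$ is connected, its proper real-analytic subset $\mathbb G\cap\Theta$ has Haar measure zero, which gives the last assertion. \qed

\section{Vanishing of sections and stability}

We use the first-order argument of Brill--Noether theory \cite[Ch.~IV]{ACGH} in the following form. Here $\mathcal K_Y$ is the canonical bundle.

\begin{lemma}\label{lem:BN}
Let $\mathcal F$ be a bundle on a compact Riemann surface $Y$, let $\beta$ be a smooth Jordan curve, and let $\epsilon$ be a holomorphic endomorphism of $\mathcal F$ near $\beta$. Let $\mathcal F_s$ be obtained by cutting $\mathcal F$ along $\beta$ and regluing by $e^{s\epsilon}$. If $h^0(\mathcal F_s)\ge h^0(\mathcal F)$ for all small $s\in\C$, then
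\[
 \oint_\beta\sigma\epsilon\,\sigma^\vee=0\qquad\text{for all }\sigma\in H^0(\mathcal F),\ \ \sigma^\vee\in H^0(\mathcal F^*\otimes\mathcal K_Y).
\]
\end{lemma}

\begin{proof}
By semicontinuity $h^0(\mathcal F_s)$ is constant near $0$, so $\sigma$ extends to a holomorphic family of sections $\sigma_s$. Its derivative at $s=0$ is a section of $\mathcal F$ off $\beta$ with jump $\pm\sigma\epsilon$. Pair it with $\sigma^\vee$ and apply Stokes' theorem.
\end{proof}

When $\chi(\mathcal F)=0$ and $h^0(\mathcal F)>0$, Serre duality allows us to take both $\sigma$ and $\sigma^\vee$ nonzero.

\subsection{Proof of Theorem \ref{thm:stab}}

(i) The case $r=1$ is classical (compare \cite{Su,AY}), and we recall the argument. If $H^0(X,\V)=0$ we are done. Otherwise $\V=\mathcal O(D+a\infty_1+b\infty_2)$ with $a,b\ge0$ and $D$ effective and finite. Replacing each pair of conjugate points by $\infty_1+\infty_2$, we may assume that $D$ contains no such pair. The divisor $D'=D+(a+b+1)\infty_1$ has degree $g$ and contains no conjugate pair, so $H^0(\mathcal O(D'))$ consists of the constants. Hence $\V\otimes\cL^{b+1}=\mathcal O(D'-\infty_2)$ has no section.

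If $\V$ is not semistable, it has a subbundle of slope greater than $g-1$. By Riemann--Roch, every twist of this subbundle by a line bundle of degree zero has a section. So $\Theta=\Jac$ and \eqref{eq:C} fails.

(ii) A semistable bundle of slope $g-1$ has $\Theta\ne\Jac$ in the following cases. For $g=0$ it is $\mathcal O(-1)^r$. For $g=1$ it is an iterated extension of line bundles of degree zero \cite{At}. For $r=2$ the statement is a theorem of Raynaud \cite{Ra}. A Zariski dense set is not contained in a proper algebraic subset, so \eqref{eq:C} holds.

(iii) Write the given bundle as $\V_w\otimes\mathcal E$, with $\deg\mathcal E=0$. Choose a frame of $\mathcal E$ over $X\setminus\{\infty_2\}$. In this frame, the sections at $\infty_2$ are the rows $f$ such that $fT$ is holomorphic, for a matrix $T(z)$ that is holomorphic and invertible for large finite $z$. The same $T$ defines a bundle $\mathcal W$ of degree zero on $\Ch$, trivialised over $\C$. Choose the frame of $\mathcal E$ so that $h^0(\mathcal W(-1))$ is minimal. We claim that the minimum is zero.

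Suppose not. For a polynomial $k$, let $u=ky-k_0$, where $k_0$ is the polynomial part of $ky$ at $\infty_1$. Then $u$ is holomorphic on $X\setminus\{\infty_2\}$. Let $B_0$ be a constant matrix. Changing the frame by $e^{suB_0}$ reglues $\mathcal W$ along a large circle by $e^{\pm s(ky+k_0)B_0}$, where $y$ now denotes its branch on $X_1$.

Take nonzero $\sigma,\sigma^\vee$ for $\mathcal W(-1)$, and choose $B_0$ so that $\sigma B_0\sigma^\vee=\varphi\,dz$ with $\varphi\not\equiv0$. The function $\varphi$ is entire. Lemma \ref{lem:BN} gives $\oint ky\varphi\,dz=0$ for all $k$. So the Laurent series of $y\varphi$ at infinity has no negative powers, and $y\varphi$ is entire. This is impossible, since $y$ changes sign across $\Delta$.

Thus $\mathcal W$ is trivial. This means that there is an entire invertible $M$ such that $M^{-1}T$ is holomorphic and invertible at infinity. The sections of $\mathcal E$ at $\infty_2$ are then the $f$ with $fM$ holomorphic. The map $(p,q)\mapsto(p,qM^{-1})$ identifies $\V_{wM}$ with $\V_w\otimes\mathcal E$.

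(iv) Here $g=2$. On every curve of genus $2$, Raynaud \cite[\S3]{Ra} constructed a semistable bundle of rank $4$ and slope $1$ with $\Theta=\Jac$. Apply (iii) to it with $w=1/y_+$, and then Theorem \ref{thm:main}(ii) in the square-root case. \qed

\subsection{Proof of Corollary \ref{cor:fuchs}}

On each cut $\Psi_+=\Psi_-M$, where the constant matrix $M$ depends holomorphically on $(A_k)$. The set of allowed tuples $(A_k)$ is open and star-shaped. Remove those for which some $M-I$ is singular, or two eigenvalues of some $A_k$ differ by a nonzero integer. This removes a proper analytic subset, so what remains is connected. It contains generic small tuples of scalar matrices.

For the remaining tuples, $\Psi=\mathsf L(z)(z-a_k)^{A_k}C$ near $a_k$, with $\mathsf L$ holomorphic and invertible and $C$ constant. Hence $W=\Psi_-(M-I)$ is admissible and $\Psi-I=\mathcal C(W)$. The bundle $\V_W$ depends holomorphically on the tuple. For each $j$, the tuples with $H^0(X,\V_W\otimes\cL^j)\ne0$ therefore form an analytic set. By Theorem \ref{thm:stab}(i), for some $j$ this set omits a scalar tuple, so it has measure zero. \qed

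\subsection{Multiplying the weight}

For a matrix polynomial $B$, the weight $e^BW$ is admissible. For it we may replace $N$ and $Z_n$ by $N\diag(e^{-B},I)$ and $Z_n\diag(e^{-B},I)$. Denote the resulting operators by $\cT(t,B)$ and $\cT_n(B)$. They are holomorphic in $B$, and \eqref{eq:close} holds locally uniformly in $B$.

\begin{lemma}\label{lem:generic}
There is $d_0$ such that for every $t\in[0,1]^{2g}$ the operator $\cT(t,B)$ is invertible for some $B$ of degree at most $d_0$.
\end{lemma}

\begin{proof}
Fix $t$. Consider the matrix functions $\Pi$ that are holomorphic near the disc $|z|\le\rho$ and satisfy $\|\Pi-I\|<\frac12$ on it. Choose one for which $\mathcal F=\V_{\Pi W}\otimes\xi_t$ has the fewest sections. Multiplying $\Pi$ on the left by $e^{sz^kB_0}$ reglues $\mathcal F$ along the copy of $\Gamma$ in $X_1$.

If $h^0(\mathcal F)>0$, Lemma \ref{lem:BN} gives nonzero $\sigma,\sigma^\vee$ such that
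\[
 \oint_\Gamma z^k\,\sigma B_0\sigma^\vee=0
\]
for all $k\ge0$ and all constant matrices $B_0$. The form $\sigma B_0\sigma^\vee$ is holomorphic on $X_1$, including at $\infty_1$, so it vanishes identically. Since this holds for every $B_0$, one of $\sigma,\sigma^\vee$ is zero, a contradiction.

So $h^0(\mathcal F)=0$, and the Toeplitz operator with symbol $\Lambda(t)\diag(\Pi^{-1},I)$ is invertible. Invertibility is an open condition. We may therefore replace $\Pi$ by $e^B$, where $B$ is a Taylor polynomial of $\log\Pi$, and this $B$ also works for nearby $t$. Compactness of $[0,1]^{2g}$ gives $d_0$.
\end{proof}

\section{Convergence of Pad\'e approximants}

\subsection{Proof of Theorem \ref{thm:pade}}

It suffices to show that every sequence of the allowed $n$ has a subsequence along which the conclusions hold. Write $(P,Q)=VZ_n$, with $V$ entire of size $r\times2r$. Multiplying $P$ on the left by a constant invertible matrix does not change $[n/n]$, so we may assume that the rows of $V$ are orthonormal in $H^2$.

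By Lemma \ref{lem:bounds}(i), along a subsequence $t_n\to t$ and $V\to V_\infty$ locally uniformly, and $V_\infty$ has orthonormal rows. The rows of $V_\infty N=(P_\infty,Q_\infty)$ are then $r$ linearly independent sections of
\[
 \mathcal F=\V\otimes\xi_t(\infty_1),\qquad \deg\mathcal F=rg .
\]

We claim that their exterior product is not identically zero. This is clear for $r=1$. It also holds whenever $H^0(\mathcal F(-x))=0$ for some $x\in X$, since the sections are then independent at $x$. Along $\N_\varepsilon$ we can take $x=\infty_1$. If $g\le1$ and $\V$ is semistable, we can take a generic $x$, by the description of such bundles in the proof of Theorem \ref{thm:stab}(ii). If $r=g=2$ and $\V$ is stable, a line subbundle of $\mathcal F$ has degree at most $1$, so it cannot contain two independent sections. This proves the claim.

The exterior product therefore has $rg$ zeros on $X$, and $\det P_\infty$ has at most $rg$ zeros in $\C\setminus\Delta$. By Proposition \ref{prop:frame}, $P\,\Xi_n^{-1}\to P_\infty$ and $Q\,\Xi_n\to Q_\infty$ locally uniformly there. Hurwitz's theorem bounds the number of zeros of $\det P$. Away from the zeros of $\det P_\infty$ we have $P^{-1}Q=O(|\Xi_n|^{-2})=O(e^{-2nG})$. \qed

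\subsection{Proof of Theorem \ref{thm:ae}}

\emph{Step 1. For almost every $B$ we have $\kappa_n(B)^{1/n}\to1$}, where $\kappa_n(B)=\|\cT_n(B)^{-1}\|$.

Let $d\ge d_0$. Fix $t_0\in[0,1]^{2g}$ and a polynomial $B_0$ of degree at most $d$. Choose a finite rank operator $\mathc K$ such that $\cT(t_0,B_0)+\mathc K$ is invertible. For operators $\cT$ in a small neighbourhood of $\cT(t_0,B_0)$, the function
\[
 \tau(\cT)=\det\bigl(1-\mathc K(\cT+\mathc K)^{-1}\bigr)
\]
is bounded and holomorphic. It is nonzero exactly when $\cT$ is invertible, and $\|\cT^{-1}\|\le C/|\tau(\cT)|$. By \eqref{eq:close} there are a ball $\mathcal B$ about $B_0$ and a neighbourhood $U$ of $t_0$ such that $\tau_n(B)=\tau(\cT_n(B))$ is defined on $\mathcal B$ for all large $n$ with $t_n\in U$.

By Lemma \ref{lem:generic} and the analytic Fredholm theorem, $\cT(t_0,B)$ is invertible for a dense set of $B$. Pick such a $B_1\in\mathcal B$. After shrinking $U$, we have $|\tau_n(B_1)|\ge c>0$ for large $n$ with $t_n\in U$. The plurisubharmonic functions $\log|\tau_n|$ are thus bounded above on $\mathcal B$ and bounded below at $B_1$. Such a family is bounded in $L^2_{\rm loc}(\mathcal B)$ \cite[\S\S3.2, 4.1]{Ho}. It follows that
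\[
 \sum_{n\ \mathrm{large},\ t_n\in U}n^{-2}\log^2|\tau_n(B)|<\infty\qquad\text{for almost every }B\in\mathcal B .
\]
So $\kappa_n(B)^{1/n}\to1$ along these $n$. Finitely many sets $U$ cover $[0,1]^{2g}$, and we intersect the corresponding balls. Countably many of the resulting balls cover the space of $B$. This completes Step 1, and proves (i).

\emph{Step 2.} Fix such a $B$ and drop it from the notation. Put
\[
 u_n=\frac1n\log|\det P_n|-r(G+\log\cp),\qquad
 v_n=\frac1n\log|\det Q_n|+r\Bigl(\frac{n+1}{n}\,G-\log\cp\Bigr).
\]
Both functions are subharmonic on $\Omega$, including at infinity. By Lemma \ref{lem:bounds}(ii) and the maximum principle, they are at most $o(1)$ on compact subsets of $\Omega$.

Since $P_n$ is monic, $u_n(\infty)=0$. Write $Q_n=\mathsf H_nz^{-n-1}+\cdots$. Since $n+1$ is normal, $\mathsf H_n$ is invertible and $\widehat P_{n+1}=\mathsf H_n^{-1}P_n$. Hence $\|\mathsf H_n^{-1}\|\le C\kappa_{n+1}\cp^{-2n}$, and $v_n(\infty)\ge-o(1)$.

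By the sub-mean value property, $u_n$ and $v_n$ tend to zero in $L^1_{\rm loc}(\Omega)$. Their Riesz masses on compact sets therefore tend to zero, and so $u_n,v_n\to0$ in capacity. In particular, every weak limit of the normalised zero counting measures of $\det P_n$ is a probability measure on $\Delta$ whose potential in $\Omega$ is the equilibrium potential. As $\Delta$ has zero area, this proves (ii).

Finally,
\[
 \left|\frac{\det Q_n}{\det P_n}\right|^{1/r}\le\|P_n^{-1}Q_n\|\le\frac{\|P_n\|^{r-1}\|Q_n\|}{|\det P_n|}.
\]
By Lemma \ref{lem:bounds}(ii) and the limits of $u_n$ and $v_n$, the $(2n)$-th root of the middle term tends to $e^{-G}$ in capacity. This is (iii). \qed

\section{Proof of Theorem \ref{thm:counter}}

Put $w=1/(\pi\sqrt{4-s^2})$ and $w_1=\lambda^{-1}(z_0-s)w$. Then $\det W=-ww_1$, so $W$ is admissible with $A=-\frac12I$. Its Cauchy transform is rational in $z$ and $\sqrt{z^2-4}$.

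Let $z=\Phi+\Phi^{-1}$ with $|\Phi|>1$, and let $T_n=\Phi^n+\Phi^{-n}$. For $n\ge1$, $T_n$ is the monic orthogonal polynomial for $w$, and $\int T_n^2w\,ds=2$. By Christoffel's formula, the monic orthogonal polynomials for $w_1$ and their norms are
\[
 \varphi_n=\frac{T_{n+1}-\lambda_nT_n}{z-z_0},\qquad \int\varphi_n^2w_1\,ds=\frac{2\lambda_n}\lambda,\qquad
 \lambda_n=\frac{T_{n+1}(z_0)}{T_n(z_0)}=\lambda\,\frac{1+\lambda^{-2n-2}}{1+\lambda^{-2n}} .
\]
Note that $\lambda_n<\lambda$ and $\lambda_n=\lambda+O(\lambda^{-2n})$.

To a polynomial row $p=(p_1,p_2)$ associate $(u,v)=(p_1+sp_2,\ p_2)$. Then
\[
 pW\tilde p^{\,T}=u\tilde u\,w_1-v\tilde v\,w .
\]
Let $n\ge2$. The rows of degree less than $n$ correspond to the span of the pairs $(u,0)$ with $\deg u\le n-1$, the pairs $(0,v)$ with $\deg v\le n-2$, and the pair $(\varphi_n,T_{n-1})$. These three spaces are mutually orthogonal. The form is definite on the first two, and it takes the value $2\lambda_n/\lambda-2\neq0$ on $(\varphi_n,T_{n-1})$. So $n$ is normal.

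The pairs $(\varphi_{n+1},T_n)$ and $(\varphi_n,\frac{\lambda_n}\lambda T_{n-1})$ correspond to independent rows of degree at most $n$ that are orthogonal to all three spaces. Up to a constant invertible left factor, therefore,
\[
 P_n=\begin{pmatrix}\varphi_{n+1}&T_n\\ \varphi_n&\frac{\lambda_n}\lambda T_{n-1}\end{pmatrix}\begin{pmatrix}1&0\\-z&1\end{pmatrix}.
\]
The first entry of $pW$ is $uw_1$, and
\[
 \chi_k(z):=\int\frac{\varphi_kw_1}{z-s}\,ds=\frac2\lambda\,\frac{\Phi^{-k}(\lambda_k-\Phi^{-1})}{\Phi-\Phi^{-1}} .
\]
Hence
\[
 -2\pi i\,\bigl(F-[n/n]\bigr)_{11}
 =\frac{\frac{\lambda_n}\lambda T_{n-1}\chi_{n+1}-T_n\chi_n}{\frac{\lambda_n}\lambda T_{n-1}\varphi_{n+1}-T_n\varphi_n}.
\]

Let $1<|\Phi|<\lambda$, so that $z$ lies off $\Delta$ and inside the ellipse. The numerator tends to $-2(\lambda-\Phi^{-1})/(\lambda\Phi)$. Up to an error $O(|\Phi/\lambda|^{2n})$, the denominator multiplied by $z-z_0$ equals
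\[
 (T_{n+2}T_{n-1}-T_{n+1}T_n)-\lambda(T_{n+1}T_{n-1}-T_n^2)=(z-\lambda)(z^2-4),
\]
where we used $T_aT_b=T_{a+b}+T_{a-b}$. So for $z\ne\lambda$,
\[
 -2\pi i\,\bigl(F-[n/n]\bigr)_{11}\longrightarrow\frac{2(\lambda-\Phi^{-1})(z_0-z)}{\lambda\Phi\,(z-\lambda)(z^2-4)}\neq0 . \qquad\qed
\]

\paragraph{Concluding remarks.}
By Theorem \ref{thm:pade}, the bundle of the last example is not semistable. Its instability makes the terms of size $\Phi^{2n}$ in $\det P_n$ cancel, and the region of failure is then set by the zero $z_0$ of $\det W$. We have not determined the domain of convergence for a general weight that violates \eqref{eq:C}. We have also not treated junctions of higher valence, or weights that are singular on a whole cut. In the latter case Stahl's compact need not be the relevant set, as a diagonal matrix of two functions with different branch points shows.

\end{document}
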